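\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{notation}{{\sc Notation}}

\theoremstyle{definition}
\newtheorem{example}{Example}

\def\CA{\mathcal{A}}
\def\CB{\mathcal{B}}
\def\CD{\mathcal{D}}
\def\CI{\mathcal{I}}
\def\CJ{\mathcal{J}}
\def\CL{\mathcal{L}}
\def\CO{\mathcal{O}}
\def\CU{\mathcal{U}}
\def\CV{\mathcal{V}}
\def\k{\Bbbk}
\def\C{\mathbb{C}}
\def\Ind{\operatorname{Ind}}
\def\CInd{\operatorname{c-Ind}}
\def\vol{\operatorname{vol}}
\newcommand{\set}[2]{\{ #1 \colon #2 \}}
\newcommand{\sy}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Gutkin's conjecture for split basic algebras]{A short proof of
Gutkin's conjecture for smooth representations of unit groups of split
basic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

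\subjclass[2020]{20G25; 22D12; 22D30}


\keywords{Split basic algebra; ideal subgroup; smooth representation;
compact induction; Gutkin's conjecture}

\begin{abstract}
Let $\CA$ be a finite-dimensional split basic algebra over a
non-Archimedean local field. By a theorem of Andr\'e and Dias, each
irreducible smooth representation of $\CA^{\times}$ arises by compact
induction from a character of $\CB^{\times}$, for a suitable subalgebra
$\CB$. We give a short elementary proof. It rests on the fact that, for
any nilpotent ideal $\CL$, the stabiliser of any character of $1+\CL$ is
the unit group of a subalgebra. Halasi's commutator theorem,
Boyarchenko's theorem on algebra groups and Rodier's theorems are not used.
\end{abstract}

\maketitle

Let $\k$ be a non-Archimedean local field of any characteristic, with
absolute value $|\cdot|$ and valuation ring $\CO$. A \textit{smooth
character} of a topological group $\Gamma$ is a homomorphism
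$\Gamma \to \C^{\times}$ with open kernel, and $\Gamma^{\circ}$ stands for
the group of these characters. The additive group $\k^{+}$ is
\textit{self-dual}: if $\psi \in (\k^{+})^{\circ}$ is non-trivial, then
each element of $(\k^{+})^{\circ}$ has the form
$\lambda \mapsto \psi(t\lambda)$ with $t \in \k$
(see \cite[Proposition~1.7]{BH}).

Our algebras are finite-dimensional associative $\k$-algebras with
identity; subalgebras contain the identity, and ideals are two-sided. An
algebra $\CA$ with Jacobson radical $\CJ$ is \textit{split basic} if
$\CA/\CJ \cong \k^{n}$ for some $n$. As idempotents can be lifted, this
amounts to saying that $\CA = \CD \oplus \CJ$, where
$\CD = \k e_{1} \oplus \cdots \oplus \k e_{n}$ for orthogonal idempotents
$e_{1}, \ldots, e_{n}$ with sum $1$. Two well-known properties of these
algebras will be needed.

\begin{lemma} \label{subalgebra}
If $\CA$ is split basic, then so is every subalgebra $\CB$ of $\CA$.
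\end{lemma}

\begin{proof}
The coordinates of $\CA/\CJ \cong \k^{n}$ give surjective homomorphisms
$\CB \to \k$ whose kernels intersect in $\CB \cap \CJ$. By the Chinese
remainder theorem, $\CB/(\CB \cap \CJ)$ is a product of copies of $\k$.
The ideal $\CB \cap \CJ$ is nilpotent, so it is the radical of $\CB$.
\end{proof}

\begin{lemma} \label{hyperplane}
If $\CA$ is split basic, then every non-zero ideal $\CL$ of $\CA$ contains
an ideal $\CI$ of $\CA$ with $\dim \CL/\CI = 1$.
\end{lemma}

\begin{proof}
Take $\CI$ maximal among the ideals of $\CA$ properly contained in $\CL$.
The bimodule $\CV = \CL/\CI$ is simple and $\CJ$ is nilpotent, whence
$\CJ\CV = \CV\CJ = \{0\}$. Some $e_{i}\CV e_{j}$ contains a non-zero
vector. The line spanned by this vector is a sub-bimodule, and so equals
$\CV$.
\end{proof}

The unit group $G = \CA^{\times}$ of a split basic algebra is open in
$\CA$. It is a second countable \textit{$\ell$-group}, the latter term
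meaning that it is Hausdorff and that its compact open subgroups form a
neighbourhood basis of $1$. We have $G = \CD^{\times}(1+\CJ)$. An
\textit{ideal subgroup} of $G$ is a subgroup $Q = 1+\CL$ with
$\CL \subseteq \CJ$ an ideal of $\CA$; it is closed and normal. Moreover,
$Q$ is the union of a chain $K_{1} \subseteq K_{2} \subseteq \cdots$ of
compact subgroups which are open in $Q$. Indeed, write $\CL$ as an
increasing union of open $\CO$-lattices $\Lambda_{m}$, and put
$K_{m} = 1 + \Lambda_{m} + \Lambda_{m}^{2} + \cdots$; the sum is finite
because $\CL$ is nilpotent. Any compact subset of $Q$ lies in some $K_{m}$.

A complex representation $V$ of an $\ell$-group $G$ is called a
\textit{smooth $G$-module} if all its vectors have open stabilisers. The
one-dimensional module given by $\vartheta \in G^{\circ}$ is written
$\C_{\vartheta}$. For second countable $G$, \textit{Schur's lemma} says
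that every endomorphism of an irreducible smooth $G$-module is a scalar
(see \cite[Section~2.6]{BH}).

For a closed subgroup $H$ of $G$ and a smooth $H$-module $W$, let $G$ act
by $(g\phi)(g') = \phi(g'g)$ on the functions $\phi \colon G \to W$ such
that $\phi(hg) = h\phi(g)$ for $h \in H$ and $g \in G$. The functions with
open stabiliser form the module $\Ind^{G}_{H}(W)$, and those among them
whose support is compact modulo $H$ form the \textit{compactly induced}
module $\CInd^{G}_{H}(W)$. The latter is non-zero if $W$ is: given
$w \in W$, take a compact open subgroup $C$ of $G$ such that $H \cap C$
fixes $w$, and extend the function $hc \mapsto hw$ on $HC$ by zero.
Compact induction is \textit{transitive}: for closed subgroups
$H \subseteq H' \subseteq G$, we have
$\CInd^{G}_{H'}(\CInd^{H'}_{H}(W)) \cong \CInd^{G}_{H}(W)$
(see \cite[Proposition~2.25(b)]{BZ}).

Our purpose is to give a new proof of the following theorem of
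C.A.M.~Andr\'e and J.~Dias \cite[Theorem~1]{AD}.

\begin{theorem} \label{main}
Let $G = \CA^{\times}$, where $\CA$ is a finite-dimensional split basic
algebra over a non-Archimedean local field $\k$. For every irreducible
smooth $G$-module $V$, one can find a subalgebra $\CB$ of $\CA$ and a
smooth character $\tau$ of $H = \CB^{\times}$ with
$V \cong \CInd^{G}_{H}(\C_{\tau})$.
\end{theorem}

Statements of this kind go back to E.~Gutkin \cite{Gutkin}, who considered
unitary representations of the \textit{algebra groups} $1+\CJ$; his
argument was found to be faulty by I.M.~Isaacs \cite{Isaacs}. Over finite
fields, Z.~Halasi settled first the case of algebra groups
\cite{Halasi04}, and then that of unit groups of split basic algebras
\cite{Halasi06}. Algebra groups over local fields were treated by
M.~Boyarchenko \cite{Boyarchenko}. The proof of Theorem~\ref{main} in
\cite{AD} uses Boyarchenko's theorem, the spectral theory of F.~Rodier
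\cite{Rodier}, and results on commutators which are obtained from free
nilpotent rings (\cite[Theorem~1.4]{Halasi04} and
\cite[Proposition~3.1]{Boyarchenko}). It also requires a long analysis of
stabilisers \cite[Lemmas~8 and~9, Propositions~3 and~4]{AD}. The same
commutator results are used in the later paper \cite{AD2}.

None of this is needed below: the results we quote are self-duality,
Schur's lemma and transitivity, as stated above. There are two reasons for
the saving. First, \cite[Proposition~1]{AD} determines the stabiliser in
$\CD^{\times}$ of a character of an ideal subgroup, and we observe that
the calculation made there is valid on the whole of $\CA$. This gives the
full stabiliser at once (Proposition~\ref{stabiliser}), and also controls
the topology of the orbit (Proposition~\ref{orbit}). Second, since all
ideals are now allowed, we can disregard the powers of $\CJ$ and take a
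minimal ideal subgroup which does not act by scalars, much as in the
classical proof that finite supersolvable groups are monomial
\cite[Section~8.5]{Serre}. That this subgroup acts by commuting operators
is seen as in \cite{Boyarchenko} and \cite[Proposition~3]{AD}.

\begin{notation}
The following conventions apply from now on.
\begin{itemize}
\item $\CA = \CD \oplus \CJ$ is a split basic algebra, and
$G = \CA^{\times}$.
\item $Q = 1+\CL$ is an ideal subgroup, with a chain $(K_{m})$ as above.
\item For $\vartheta \in Q^{\circ}$ and $g \in G$, we put
$\vartheta^{g}(x) = \vartheta(gxg^{-1})$. The stabiliser
$G_{\vartheta} = \set{g \in G}{\vartheta^{g} = \vartheta}$ is a closed
subgroup containing $Q$, and $\vartheta^{g} = \vartheta^{g'}$ if and only
if $g \in G_{\vartheta}g'$.
\item For a smooth $G$-module $V$, the span of the vectors
$xv - \vartheta(x)v$ with $x \in Q$ and $v \in V$ is denoted by
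$V(\vartheta)$. It is stable under $G_{\vartheta}$, so
$V_{\vartheta} = V/V(\vartheta)$ is a smooth $G_{\vartheta}$-module, on
which $Q$ acts through $\vartheta$.
\end{itemize}
\end{notation}

The next two lemmas contain the Clifford theory that we need. They are
known in substance \cite{BZ, Rodier}, and we prove them directly.

\begin{lemma} \label{spectrum}
Let $V$ be a non-zero smooth $G$-module on which $Q$ acts by commuting
operators. Then $V_{\vartheta} \neq \{0\}$ for some
$\vartheta \in Q^{\circ}$.
\end{lemma}

\begin{proof}
Each vector generates a finite-dimensional $K_{m}$-module, on which
$K_{m}$ acts through a finite abelian group. Hence $V$ is the direct sum
of its eigenspaces for the smooth characters of $K_{m}$, and the
decomposition for $K_{m+1}$ refines the one for $K_{m}$. Fix $v \neq 0$.
We can then choose successively $\vartheta_{m} \in K_{m}^{\circ}$, each
extending its predecessor, so that $v$ has a non-zero
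$\vartheta_{m}$-component. Together they define $\vartheta \in Q^{\circ}$.
If $x \in K_{m}$ and $w \in V$, the $\vartheta_{m}$-component of
$xw - \vartheta(x)w$ is zero. Thus any given element of $V(\vartheta)$ has
zero $\vartheta_{m}$-component for large $m$, and $v \notin V(\vartheta)$.
\end{proof}

For $\vartheta \in Q^{\circ}$, put
$U_{m} = \set{g \in G}{\vartheta^{g} = \vartheta \text{ on } K_{m}}$, and
consider the condition
\begin{equation} \label{regular}
\text{for every open subgroup $C$ of $G$, there is $m$ with }
U_{m} \subseteq G_{\vartheta}C. \tag{$\dagger$}
\end{equation}

\begin{lemma} \label{clifford}
Let $V$ be an irreducible smooth $G$-module, and suppose that
$\vartheta \in Q^{\circ}$ satisfies \eqref{regular} and
$V_{\vartheta} \neq \{0\}$. Then the $G_{\vartheta}$-module
$V_{\vartheta}$ is irreducible, and
$V \cong \CInd^{G}_{G_{\vartheta}}(V_{\vartheta})$.
\end{lemma}

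\begin{proof}
Write $H = G_{\vartheta}$. Sending $v$ to the function
$g \mapsto gv + V(\vartheta)$ defines a non-zero $G$-homomorphism
$V \to \Ind^{G}_{H}(V_{\vartheta})$. Its image $M$ is isomorphic to $V$,
and evaluation at $1$ maps $M$ onto $V_{\vartheta}$. We shall average over
compact groups with Haar measure of total mass one; by smoothness these
averages are finite sums. For $\phi \in M$ and $x \in Q$, we have
$(x\phi)(g) = \vartheta^{g}(x)\phi(g)$. If $1_{U_{m}}$ is the indicator
function of $U_{m}$, orthogonality of characters therefore gives
\begin{equation} \label{cut}
1_{U_{m}}\phi = \int_{K_{m}} \vartheta(x)^{-1}\, x\phi \, dx \in M,
\qquad \phi \in M.
\end{equation}

We show that $M$ contains every non-zero
$\phi \in \CInd^{G}_{H}(V_{\vartheta})$. Such a function is fixed by a
compact open subgroup $C$, and is a finite sum of $C$-fixed functions,
each supported on one double coset $HgC$. Treating these separately, and
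replacing $\phi$ by $g\phi$ and $C$ by $gCg^{-1}$, we may suppose that the
support of $\phi$ is $HC$. Choose $\phi' \in M$ with $\phi'(1) = \phi(1)$,
and an open subgroup $C' \subseteq C$ fixing $\phi'$. Then $\phi = \phi'$
on $HC'$, and by \eqref{regular} this set contains some $U_{m}$. By
\eqref{cut},
$$\eta = 1_{U_{m}}\phi = 1_{U_{m}}\phi' \in M.$$
The function $\int_{C} c\eta \, dc \in M$ is fixed by $C$, vanishes
outside $HC$, and takes the value $\vol(C \cap U_{m})\,\phi(1)$ at $1$.
Hence it equals $\vol(C \cap U_{m})\,\phi$. This volume is positive,
because $\eta$ is locally constant and $\eta(1) = \phi(1) \neq 0$. So
$\phi \in M$.

For any non-zero $H$-submodule $W$ of $V_{\vartheta}$, we now have
$$\{0\} \neq \CInd^{G}_{H}(W) \subseteq \CInd^{G}_{H}(V_{\vartheta})
\subseteq M.$$
Both inclusions are equalities, since $M$ is irreducible. Evaluating at
$1$ yields $W = V_{\vartheta}$.
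\end{proof}

We come to the main point. Given $\vartheta \in Q^{\circ}$, define
$$\sy{a}{y} = \frac{\vartheta(1+ay)}{\vartheta(1+ya)},
\qquad a \in \CA,\ y \in \CL.$$
The elements $(1+ay)(1+ya)^{-1}$ are familiar from algebraic $K$-theory
(see \cite{Vaserstein}), and the rules \eqref{product} and \eqref{sum}
below have the shape of the Dennis--Stein relations
\cite[Section~III.5]{Weibel}. The proof of \eqref{sum} is the calculation
from \cite[Proposition~1]{AD} mentioned earlier.

\begin{lemma} \label{symbol}
For $a,b \in \CA$, $y \in \CL$, $\lambda \in \k$ and $g \in G$, we have
\begin{align}
\sy{\lambda}{y} &= 1, \qquad
\sy{\lambda a}{y} = \sy{a}{\lambda y}, \label{scalar} \\
\sy{ab}{y} &= \sy{a}{by}\,\sy{b}{ya}, \label{product} \\
\sy{a+b}{y} &= \sy{a}{y}\,\sy{b}{y(1+ay)^{-1}}, \label{sum} \\
\sy{g}{y} &= (\vartheta^{g}\vartheta^{-1})(1+yg). \label{unit}
\end{align}
\end{lemma}

\begin{proof}
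The rules \eqref{scalar} hold because $\lambda$ is central. On the right
of \eqref{product}, the factor $\vartheta(1+bya)$ cancels. For
\eqref{sum}, put $z = y(1+ay)^{-1} = (1+ya)^{-1}y \in \CL$, and apply
$\vartheta$ to the factorisations
$$1+(a+b)y = (1+bz)(1+ay), \qquad 1+y(a+b) = (1+ya)(1+zb).$$
Finally, \eqref{unit} follows from $g(1+yg)g^{-1} = 1+gy$.
\end{proof}

\begin{proposition} \label{stabiliser}
For every $\vartheta \in Q^{\circ}$, the set
$$\CA_{\vartheta} =
\set{a \in \CA}{\sy{a}{y} = 1 \text{ for all } y \in \CL}$$
is a subalgebra of $\CA$, and its unit group is $G_{\vartheta}$.
\end{proposition}

\begin{proof}
By \eqref{scalar}, \eqref{product} and \eqref{sum}, $\CA_{\vartheta}$
contains $\k$ and is closed under products and sums. Since $\CL g = \CL$
for $g \in G$, \eqref{unit} shows that
$G_{\vartheta} = G \cap \CA_{\vartheta}$. This set is a group, so its
elements are invertible in $\CA_{\vartheta}$, and it equals
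$(\CA_{\vartheta})^{\times}$.
\end{proof}

\begin{example}
Take for $\CA$ the upper-triangular $2 \times 2$ matrices, let
$\CL = \k e_{12}$, and let $\vartheta(1+\lambda e_{12}) = \psi(\lambda)$
with $\psi \neq 1$. Then
$\sy{a}{\lambda e_{12}} = \psi((a_{11}-a_{22})\lambda)$, so
$\CA_{\vartheta}$ consists of the matrices in $\CA$ with equal diagonal
entries.
\end{example}

It remains to secure \eqref{regular}, which expresses that the orbit of
$\vartheta$ carries the topology of $G_{\vartheta}\backslash G$. In
\cite[Lemma~4]{AD} this property is inferred from the $\sigma$-compactness
of $G$. For a general action that hypothesis is not enough, as an
irrational rotation of the circle shows. We verify \eqref{regular}
directly in the case we need, by moving along a line in $\CA$ through $1$.

\begin{proposition} \label{orbit}
Let $\CI \subseteq \CL$ be an ideal of $\CA$ with $\dim \CL/\CI = 1$. If
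the restriction of $\vartheta \in Q^{\circ}$ to $N = 1+\CI$ is
$G$-invariant, then $\vartheta$ satisfies \eqref{regular}.
\end{proposition}

\begin{proof}
We may suppose that $G_{\vartheta} \neq G$. Write
$\CL = \k u \oplus \CI$, and define an algebra homomorphism
$\rho \colon \CA \to \k$ by $ua \equiv \rho(a)u \pmod{\CI}$. It vanishes
on the nilpotent ideal $\CJ$, so $\CL^{2} \subseteq \CI$. Therefore
$1+\lambda u+y \mapsto \lambda$, where $y \in \CI$, is a homomorphism of
$Q$ onto $\k^{+}$ with kernel $N$. For $g \in G$, the character
$\vartheta^{g}\vartheta^{-1}$ is trivial on $N$, and so there is
$\psi_{g} \in (\k^{+})^{\circ}$ with
$$(\vartheta^{g}\vartheta^{-1})(1+\lambda u+y) = \psi_{g}(\lambda),
\qquad \lambda \in \k,\ y \in \CI.$$
Clearly $\psi_{g}$ determines $\vartheta^{g}$. When $\rho(g) = 1$,
\eqref{unit} gives $\psi_{g}(\lambda) = \sy{g}{\lambda u}$.

Pick $s \in G \setminus G_{\vartheta}$, and multiply it by a scalar so
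that $\rho(s) = 1$. Pick also $\mu \in \k$ with $\psi_{s}(\mu) \neq 1$.
Given an open subgroup $C$ of $G$, there is $\varepsilon > 0$ such that
$s_{t} = ts+(1-t)$ lies in $C$ for all $t \in \k$ with
$|t| < \varepsilon$. As $\rho(s_{t}) = 1$, for these $t$ the rules
\eqref{sum} and \eqref{scalar} give
\begin{equation} \label{line}
\psi_{s_{t}}(\lambda) = \sy{ts+(1-t)}{\lambda u} = \sy{ts}{\lambda u}
= \sy{s}{t\lambda u} = \psi_{s}(t\lambda).
\end{equation}

Choose $m$ so that $K_{m}$ contains the compact set
$\set{1+\lambda u}{|\lambda| \leq |\mu|/\varepsilon}$, and let
$g \in U_{m}$. Then $\psi_{g}(\lambda) = 1$ whenever
$|\lambda| \leq |\mu|/\varepsilon$. By self-duality, there is $t \in \k$
with $\psi_{g}(\lambda) = \psi_{s}(t\lambda)$ for all $\lambda$. We have
$|t| < \varepsilon$, since otherwise $\lambda = \mu/t$ would give
$\psi_{s}(\mu) = 1$. Now \eqref{line} shows that
$\vartheta^{g} = \vartheta^{s_{t}}$, whence
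$g \in G_{\vartheta}s_{t} \subseteq G_{\vartheta}C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\dim \CA$. Suppose first that $1+\CJ$ acts on $V$ by
scalars, as it does when $\dim \CA = 1$. Then $G = \CD^{\times}(1+\CJ)$
acts by commuting operators, so $\dim V = 1$ by Schur's lemma, and we take
$\CB = \CA$.

Otherwise, let $\CL \subseteq \CJ$ be an ideal of $\CA$ of least dimension
such that $Q = 1+\CL$ does not act on $V$ by scalars. By
Lemma~\ref{hyperplane}, $\CL = \k u \oplus \CI$ for some $u \neq 0$ and
some ideal $\CI$, and $N = 1+\CI$ acts by scalars by minimality. We have
$Q = (1+\k u)N$, and the elements of $1+\k u$ commute with each other.
Hence $Q$ acts by commuting operators, and Lemma~\ref{spectrum} provides
$\vartheta \in Q^{\circ}$ with $V_{\vartheta} \neq \{0\}$.

The scalar by which $x \in N$ acts on $V$ can be read off in the quotient
$V_{\vartheta}$, so it is $\vartheta(x)$. Elements of $N$ which are
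conjugate in $G$ act by the same scalar, and thus the restriction of
$\vartheta$ to $N$ is $G$-invariant. By Proposition~\ref{orbit} and
Lemma~\ref{clifford}, $V_{\vartheta}$ is an irreducible smooth
$G_{\vartheta}$-module and
$V \cong \CInd^{G}_{G_{\vartheta}}(V_{\vartheta})$.

If $G_{\vartheta}$ were equal to $G$, then $V(\vartheta)$ would be a
proper $G$-submodule of $V$, hence zero, and $Q$ would act by scalars. So
Proposition~\ref{stabiliser} exhibits $G_{\vartheta}$ as the unit group of
a proper subalgebra $\CA_{\vartheta}$, which is split basic by
Lemma~\ref{subalgebra}. By induction,
$V_{\vartheta} \cong \CInd^{G_{\vartheta}}_{H}(\C_{\tau})$, where
$H = \CB^{\times}$ for a subalgebra $\CB$ of $\CA_{\vartheta}$ and
$\tau \in H^{\circ}$. Transitivity gives
$V \cong \CInd^{G}_{H}(\C_{\tau})$.
\end{proof}

We end by noting that the argument also recovers the earlier induction
theorems for finite groups and for smooth modules. If $\k$ is replaced by
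a finite field, we may take $K_{m} = Q$. Then $U_{m} = G_{\vartheta}$, so
\eqref{regular} holds without Proposition~\ref{orbit}, and the rest of the
proof is unchanged. This gives \cite[Theorem~1.3]{Halasi06}.

Next, over either kind of field, let $1+\CJ$ be an algebra group and put
$\CA = \k \oplus \CJ$. Then $G = \k^{\times} \times (1+\CJ)$, and each
subalgebra $\CB$ equals $\k \oplus \CU$ with $\CU = \CB \cap \CJ$. Extend
an irreducible smooth $(1+\CJ)$-module to $G$ by letting $\k^{\times}$ act
trivially, apply the theorem, and restrict functions from $G$ to $1+\CJ$.
The module is seen to be compactly induced from a smooth character of
$1+\CU$. For local fields, this is the assertion on compact induction in
\cite[Theorem~1.3]{Boyarchenko}. For the field with $q$ elements it is
\cite[Theorem~1.2]{Halasi04}, and it contains the theorem of Isaacs
\cite{Isaacs} that the irreducible character degrees of $1+\CJ$ are powers
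of $q$.

\end{document}
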